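\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{letteredtheorem}{Theorem}
\renewcommand{\theletteredtheorem}{\Alph{letteredtheorem}}
\newtheorem{letteredcorollary}[letteredtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}{Setting}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\mf}{\mathfrak{m}}
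\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dif}{\,\mathrm{d}}

\title{Batchelor's lower bound holds in every direction\\ for chaotic planar flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the power spectrum of a passive scalar stirred by a chaotic $C^2$ flow on the two-torus has no depleted directions. The flow may be random or deterministic. The only dynamical hypothesis is a positive Lyapunov exponent on a set of positive measure that meets the source. For white-in-time sources we obtain the lower bound in Batchelor's law in every direction and at every scale $R$ of the Batchelor range: (i) at any fixed time, on radial tubes of width of order $\sqrt R$; and (ii) for smoother flows, after averaging over a period, on radial tubes of unit width with a decaying cutoff. It follows that exponentially mixing $C^2$ flows obey the cumulative Batchelor's law in every sector. The angular gaps found by Blumenthal and Huynh for cat maps, which had been expected to occur for flows as well, are thus impossible in this setting.

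\bigskip
\noindent\textbf{2020 Mathematics Subject Classification:} Primary 35Q49, 76F25; Secondary 37D25, 37H15.
\end{abstract}

\section{Introduction}\label{sec:intro}

A passive scalar $\varphi$ on $\T^2$, stirred by an incompressible velocity field $u$ and fed by a smooth source $S$, obeys
\begin{equation}\label{eq:ad}
\partial_t\varphi+u\cdot\nabla\varphi=\kappa\Delta\varphi+S,\qquad \kappa\ge0 .
\end{equation}
When $u$ is smooth and chaotic, \emph{Batchelor's law} \cite{Bat,Kra} predicts that the statistically steady state satisfies
\begin{equation}\label{eq:batch}
\E|\hat\varphi(k)|^2\approx|k|^{-2},\qquad 1\ll|k|\ll\kappa^{-1/2}.
\end{equation}

The general theorems supporting \eqref{eq:batch} sum over all directions of $k$. Bedrossian, Blumenthal and Punshon-Smith \cite{BBPS4} proved the \emph{cumulative} law, in which the sum is over a ball. Cooperman and Rowan \cite{CR} refined this to most annuli of constant width. Neither result says how the mass is shared among directions.

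It can be shared very unevenly. Blumenthal and Huynh \cite{BH} found perturbations of the cat map for which the spectrum outside a cone decays as fast as any prescribed power of $|k|$, a phenomenon they called \emph{sparsity}. These maps are not generated by flows. Cooperman and Rowan \cite[Section 2.1]{CR} expected the same phenomenon to be possible in continuous time. Blumenthal and Cooperman \cite{BC} then showed that, in the Pierrehumbert flow \cite{Pie} with large amplitude $L$, a wide cone receives only a fraction $O(L^{-c})$ of the mass at suitable times. The basic question remained: can one fixed smooth flow leave a sector of wavenumbers depleted at small scales?

We show that on $\T^2$ it cannot. Our main results are:
\begin{itemize}
\item[(i)] the lower bound in \eqref{eq:batch}, summed over a thin radial tube, for \emph{every} chaotic $C^2$ flow, in every direction, at every scale and at every time;
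\item[(ii)] the same bound on tubes of unit width for the time-averaged spectrum; and
\item[(iii)] a two-sided cumulative law in every sector for exponentially mixing flows.
\end{itemize}
The first two need no mixing, ergodicity or noise in the velocity field. The mechanism is topological. A flow stretches material curves exponentially but displaces points only linearly in time, so the curves must turn through every direction.

\subsection{Setting}

\paragraph{Notation.} We write $\T^2=\R^2/\Z^2$, $v^\perp=(-v^2,v^1)$, $\nabla^\perp G=(\nabla G)^\perp$ and $\langle t\rangle=(1+t^2)^{1/2}$. Fourier coefficients are taken with respect to $e^{2\pi ik\cdot x}$. The area of a set $X$ is $|X|$. Given a constant $A\ge2$, a scale $R$, a unit vector $e$ and a width $h$, put
\[
\Ac_R=\{k\in\Z^2: R/A\le|k|\le AR\},\qquad T(R,e,h)=\{k\in\Ac_R:|k\cdot e^\perp|\le h\}.
\]
For $1\le h\le R$, the law \eqref{eq:batch} assigns mass $\approx h/R$ to the tube $T(R,e,h)$.

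\paragraph{Basic assumptions: vector field.} Let $\tau$ be an invertible measure-preserving map of a complete standard probability space $(\Omega,\P)$. Throughout we assume:
\begin{itemize}
\item[(V)] The field $u=u_\omega(t,x)$ is measurable and divergence-free, $u_{\tau\omega}(t,\cdot)=u_\omega(t+1,\cdot)$, and $\E\int_0^1\|u(t)\|_{C^2}\dif t<\infty$.
\end{itemize}
This includes stationary random flows, flows resampled independently in each period, and deterministic periodic or quasiperiodic flows. Let $\Phi^{s,t}$ be the Lagrangian flow from time $s$ to time $t$, lifted to $\R^2$ when convenient. Let $\Sc^{s,t}$ be the solution operator of \eqref{eq:ad} with $S=0$.

\paragraph{Basic assumptions: driven passive scalar.} We consider two kinds of source, both with spatial mean zero.

\begin{setting}[White-in-time driving]\label{set:white}
$S=g(x)\dot\beta_t$, where $g\in C^2$ is fixed and $\beta$ is a Brownian motion independent of $u$.
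\end{setting}

\begin{setting}[Random kicks]\label{set:kick}
$S=\sum_{n\in\Z}\eta_n\delta_n(t)g_{\tau^n\omega}(x)$. Here $g=g_\omega\in C^2$ may depend on $\omega$, and the $\eta_n$ are IID, centered, of variance one and independent of $\omega$. Solutions are right-continuous in time.
\end{setting}

Start \eqref{eq:ad} from zero at time $-n$. As $n\to\infty$, $\E|\hat\varphi_t(k)|^2$ increases to a limit $M_t(k)\in[0,\infty]$, the \emph{power spectrum}. It is $1$-periodic in $t$ and depends on $\kappa$. We write
\[
M=M_0,\qquad \overline M=\int_0^1M_t\dif t .
\]
In Setting \ref{set:white} the time origin is arbitrary, and $\overline M=M$ if $u$ is stationary.

Let $s$ be uniform on $[-1,0]$ and independent of $u$ in Setting \ref{set:white}, and let $s=0$ in Setting \ref{set:kick}. Define the undriven scalars $G^\kappa_t=\Sc^{s,t}g$ and $G_t=G_t^0$. The It\^o isometry and (V) give
\begin{equation}\label{eq:ito}
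M(k)=\sum_{n\ge0}\E|\hat G^\kappa_n(k)|^2,\qquad
\overline M(k)\ge\int_0^\infty\E|\hat G^\kappa_t(k)|^2\dif t .
\end{equation}
The difference between the two sides of the inequality has total mass at most $\E\|g\|_{L^2}^2$. Our dynamical hypothesis is that the source meets the chaotic region:
\begin{itemize}
\item[(C)] The set of $(\omega,s,x)$ with $\nabla g(x)\ne0$ and $\lim_{t\to\infty}t^{-1}\log\|D\Phi^{s,t}(x)\|>0$ has positive measure.
\end{itemize}
For upper bounds we use exponential mixing, as in \cite{BBPS4,CR}:
\begin{itemize}
\item[(M)] $0<\E\|g\|^2_{L^2}<\infty$, and there are $C,\gamma_0>0$ and $\kappa_0\ge0$ with $\E\|G^\kappa_t\|_{H^{-1}}^2\le Ce^{-\gamma_0t}$ for all $t\ge0$ and $0\le\kappa\le\kappa_0$.
\end{itemize}
Lemma \ref{lem:mix} below shows that (M) implies (C).

\subsection{Statement of results}

\paragraph{(I) Chaotic flows.} The first theorem concerns a fixed time.

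\begin{letteredtheorem}\label{thm:A}
Assume (V) and (C). There are $A\ge2$ and $c>0$ such that
\[
\sum_{k\in T(R,e,h)}M(k)\ \ge\ c\,\frac hR
\]
for every $R\ge A$, every $0\le\kappa\le A^{-1}R^{-2}$, every unit vector $e$, and every $h$ with $A\sqrt R\le h\le R$.
\end{letteredtheorem}

After a time average, and so for all stationary flows in Setting \ref{set:white}, the resolution improves to the lattice spacing.

\begin{letteredtheorem}\label{thm:B}
Assume (V) and (C). Let $m\ge2$ be an integer, and suppose that $u\in L^\infty_{\rm loc}(\R;C^{m+10})$ almost surely. There are $A\ge2$ and $c>0$ such that
\[
\sum_{k\in\Ac_R}\frac{\overline M(k)}{\langle k\cdot e^\perp\rangle^{m}}\ \ge\ \frac cR
\]
for every $R\ge A$, every $0\le\kappa\le A^{-1}R^{-2}$ and every unit vector $e$.
\end{letteredtheorem}

Both statements remain true when $A$ is increased.

\paragraph{(II) Mixing flows.} Under (M) the bounds are of the correct order.

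\begin{letteredcorollary}\label{cor:C}
Assume (V) and (M), and let $0\le\kappa\le\kappa_0$. There are $C,c>0$, independent of $\kappa$, with the following properties.
\begin{itemize}
\item[(a)] For every arc $\Gamma$ of the unit circle, of length $|\Gamma|$, and every $R$ with $C|\Gamma|^{-4}\le R\le\kappa^{-1/2}$,
\[
c\,|\Gamma|\log R\ \le\sum_{0<|k|\le R,\ k/|k|\in\Gamma}M(k)\ \le\ C\log R .
\]
\item[(b)] Suppose also that $u$ is as in Theorem \ref{thm:B}. Let $\varepsilon>0$ and $A\le h\le R\le(A\kappa)^{-1/2}$. Then
\[
c\,\frac hr\ \le\sum_{k\in T(r,e,h)}\overline M(k)\ \le\ \frac1\varepsilon\,\frac hr
\]
for all $(r,e)\in[h,R]\times S^1$ outside a set of $\frac{\mathrm dr}r\dif e$-measure at most $C(h^{1-m}+\varepsilon)\log R$.
\end{itemize}
\end{letteredcorollary}

Part (b) is the angular counterpart of the theorem of \cite{CR} on annuli. Our last result treats the deterministic source of \cite{BC}.

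\begin{letteredcorollary}\label{cor:D}
Let $u$ be the Pierrehumbert flow of \cite{BC}, with uniformly distributed phases and any fixed, sufficiently large amplitude $L$. Let $\kappa=0$, and add a fixed smooth mean-zero function $f\ne0$ to the scalar at the end of each cycle. Let $\varphi$ be the stationary scalar just before or just after this addition. Then Theorem \ref{thm:A} and Corollary \ref{cor:C}(a) hold with $\E|\hat\varphi(k)|^2$ in place of $M(k)$, with constants depending on $L$.
\end{letteredcorollary}

Thus the cone studied in \cite{BC}, whose share of the mass tends to zero as $L\to\infty$, keeps a positive share as $R\to\infty$ for each fixed $L$.

\begin{remark}[Examples]
In Setting \ref{set:white}, condition (C) holds for every $g\neq0$ if the Lyapunov exponent is positive almost everywhere. This is the case for the stochastic Navier--Stokes equations \cite{BBPS1} and for the Pierrehumbert flow \cite{BCG}. For the former, (M) is proved in \cite{BBPS3}. If $g\ne0$ is a trigonometric polynomial, (C) holds as soon as the exponent is positive on some set of positive measure. This covers deterministic smooth periodic flows that are not mixing, such as those generating the near-identity maps of Berger and Turaev \cite{BT}.
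\end{remark}

\subsection{Discussion and Literature Review}

\paragraph{Versions of Batchelor's law.} The lower bounds of \cite{BBPS4,CR} express the fact that the injected variance must pass through every circle in frequency space. That argument does not apply to a line through the origin, because the symmetry $k\mapsto-k$ makes the net flux across it vanish. Nor can any argument based on mixing alone apply, in view of \cite{BH}. Cumulative laws with deterministic sources were obtained by Liss and Mattingly \cite{LM} and in \cite{BC}. We know of no earlier lower bound in a prescribed direction for a general class of flows.

\paragraph{The role of the hypotheses.} Continuous time cannot be dropped, by \cite{BH}. The results also fail on $\T^3$: if $u$ and $g$ do not depend on $x^3$, the spectrum lies in the plane $k^3=0$. Our proof of Theorem \ref{thm:A} needs more than Lipschitz regularity. For the piecewise linear flows of \cite{ELM,LM}, the unstable direction lies in a cone at whole periods, and material curves turn only at corners.

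\paragraph{Ideas of the proof.} That chaotic stirring must fold as well as stretch is folklore \cite{Ott}. Comparing the length of an unstable curve with the diameter of its lift is a classical device in hyperbolic dynamics; see for instance \cite{BBI}. We use it to show that almost every unstable arc turns through every direction.

The level curves of $G_n$ follow unstable arcs. A stopping-time argument shows that at each scale $R$ a fixed fraction of the torus lies, at some time, on \emph{fronts}: level curves of bounded curvature across which the scalar varies on the length scale $1/R$. Bounded curvature forces a turning front to spend a definite length near each direction. Fronts are detected by wave packets, in the spirit of the heuristics of \cite{AFOG}, with the parabolic scaling familiar from curvelets \cite{CD}. For Theorem \ref{thm:B} we adapt the flux inequality of \cite{CR} from circles to lines. We apply it after localizing in phase space to trajectories that all cross the line in the same sense.

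\paragraph{What is not proved.} We do not prove \eqref{eq:batch} for individual modes, since our tubes have length of order $R$. The constants come from compactness and are not effective. Deterministic sources are treated only in Corollary \ref{cor:D}.

\subsection*{Plan for the paper}

Section \ref{sec:turn} shows that unstable curves turn. Section \ref{sec:front} produces fronts at every scale and in every direction. Section \ref{sec:batch} converts these into Fourier estimates and proves the results above.

\section{Turning of Unstable Curves}\label{sec:turn}

\paragraph{Notation.} In Setting \ref{set:white} we replace $\Omega$ by $\Omega\times[-1,0]$, with $\tau$ acting trivially on the second factor. Then $s$ and $G_0\in C^2$ are functions of $\omega$ in both settings. For $z=(\omega,x)$ write
\[
F(z)=(\tau\omega,\Phi^{0,1}x),\qquad x_j=\Phi^{0,j}x,\qquad \Lambda_j=\exp\Big(4\int_j^{j+1}\|u(t)\|_{C^2}\dif t\Big).
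\]
The map $F$ preserves $\mf=\P\times\mathrm{Leb}$, and $\log\Lambda_0$ is integrable. By Gr\"onwall's inequality, $\Lambda_j$ bounds the first and second derivatives of $\Phi^{j,j+1}$ and of its inverse.

By the multiplicative ergodic theorem the Lyapunov exponents are $\pm\lambda(z)$. Where $\lambda>0$, we denote the unstable and stable lines by $E^u(z)$ and $E^s(z)$. Condition (C) says that $\mf\{\lambda>0,\ \nabla G_0\ne0\}>0$.

\subsection{Preliminaries}

We use the stable manifold and absolute continuity theorems of Pesin \cite{Pes} in their versions for random maps; see \cite[Chapter III]{LQ} and, for stationary sequences, \cite{BL,Liu}.

\begin{theorem}[Pesin theory]\label{thm:pesin}
Let $\mathcal Y$ be a set of full $\mf$-measure. For almost every $z=(\omega,x)$ with $\lambda(z)>0$, the set
\[
W^u(z)=\Big\{y:\limsup_{j\to\infty}\tfrac1j\log\operatorname{dist}(\Phi^{0,-j}y,x_{-j})<0\Big\}
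\]
is an injectively immersed $C^1$ line of infinite length. For arclength-almost every $y\in W^u(z)$ one has $(\omega,y)\in\mathcal Y$ and $\lambda(\omega,y)>0$, and the tangent line at $y$ is $E^u(\omega,y)$. The same holds, with time reversed, for $W^s(z)$ and $E^s$.
\end{theorem}

\begin{lemma}\label{lem:transv}
Under (C), the set where $\lambda>0$ and $\nabla^\perp G_0\notin E^s$ has positive measure.
\end{lemma}

\begin{proof}
Suppose not. By Theorem \ref{thm:pesin}, $G_0$ is then constant on $W^s(z)$ for almost every $z$ with $\lambda(z)>0$. By Sard's theorem, $G_0(x)$ is a regular value for almost every $x$ with $\nabla G_0(x)\neq0$. So (C) gives a stable curve of infinite length inside a regular level set of $G_0$. Such a level set has finite length, a contradiction.
\end{proof}

The next lemma is a variant of the known fact that exponential mixing forces a positive exponent; compare \cite{DKR}.

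\begin{lemma}\label{lem:mix}
(M) implies (C).
\end{lemma}

\begin{proof}
Fix $0<\delta<\gamma_0/8$. For almost every $z$ with $\lambda(z)=0$ there is $K$ such that $\Lambda_j$ and $\|D\Phi^{j,i}(x_j)^{\pm1}\|$ are at most $Ke^{\delta n}$ whenever $0\le j\le i\le n$. Let $n$ be large and let $(y_j)$ be an orbit with $|y_n-x_n|\le e^{-4\delta n}$. Variation of constants and downward induction on $j$ give
\[
|y_j-x_j|\le Ke^{-3\delta n}+nK^2e^{2\delta n}(2Ke^{-3\delta n})^2\le2Ke^{-3\delta n}.
\]
Hence the mollification $\tilde G_n$ of $G_n$ at scale $e^{-4\delta n}$ satisfies $\tilde G_n(x_n)\to G_0(x)$. On the other hand,
\[
\E\|\tilde G_n\|_{L^2}^2\le Ce^{8\delta n}\,\E\|G_n\|^2_{H^{-1}}\to0.
\]
By Fatou's lemma $G_0$, and hence $\nabla G_0$, vanishes almost everywhere on $\{\lambda=0\}$. Since $g$ has mean zero and is not almost surely zero, (C) follows.
\end{proof}

\subsection{Every direction is crossed}

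Call a $C^1$ curve $\gamma$ on a compact interval an \emph{unstable arc} for $z$ if it lies in $W^u(z)$, $\gamma'$ never vanishes, and $\sup|(\Phi^{0,-j}\gamma)'|$ decays exponentially as $j\to\infty$. For any curve $\gamma$ and unit vector $e$ we write
\[
\gamma_j=\Phi^{0,j}\gamma,\qquad h_j=e\cdot\gamma_j' .
\]

\begin{proposition}\label{prop:turn}
For almost every $z$ with $\lambda(z)>0$, every unstable arc $\gamma$ for $z$, and every unit vector $e$:
\begin{itemize}
\item[(a)] for some $j\ge0$, the function $h_j$ takes both signs;
\item[(b)] there are $\sigma$ and $j,j'\ge0$ with $h_j(\sigma)<0<h_{j'}(\sigma)$.
\end{itemize}
\end{proposition}

\begin{proof}
By Poincar\'e recurrence, almost every $z'$ with $\lambda(z')>0$ has the property that each line $E^u(F^jz')$ is a limit point of $E^u(F^iz')$ as $i\to\infty$. Apply Theorem \ref{thm:pesin}, taking for $\mathcal Y$ the set of points where this property and the multiplicative ergodic theorem hold. Then $(\omega,\gamma(\sigma))\in\mathcal Y$ for almost every $\sigma$. For such $\sigma$ the vector $\gamma'(\sigma)$ spans $E^u$, so $|\gamma_j'(\sigma)|$ grows exponentially. However, in $\R^2$,
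\begin{equation}\label{eq:diam}
\operatorname{diam}\gamma_j\le\operatorname{diam}\gamma+2\int_0^j\|u(t)\|_{L^\infty}\dif t=O(j)
\end{equation}
by the ergodic theorem.

Suppose that (a) fails. Then each function $e\cdot\gamma_j$ is monotone, so $\int|h_j|=O(j)$ by \eqref{eq:diam}. Hence $\sum_{j\ge1}j^{-3}|h_j(\sigma)|<\infty$ for almost every $\sigma$. For these $\sigma$, the line spanned by $\gamma_j'(\sigma)$ converges to $\R e^\perp$. By recurrence it equals $\R e^\perp$ for every $j$. By continuity $h_j\equiv0$ for every $j$.

So each $\gamma_j$ runs monotonically along a straight segment, and \eqref{eq:diam} gives $\int|\gamma_j'|=O(j)$. By Fatou's lemma this contradicts exponential growth, which proves (a).

For (b), use (a) to find $j$ and a subarc on which $h_j<0$. Then apply (a) to that subarc.
\end{proof}

We need a version for curves that contract only for a finite backward time.

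\begin{corollary}\label{cor:turn}
Let $Q\ge1$. For almost every $z=(\omega,x)$ with $\lambda(z)>0$, the following holds for all sufficiently large $N$. Let $\gamma:[-1/Q,1/Q]\to\R^2$ satisfy
\[
\gamma(0)=x,\quad Q^{-1}\le|\gamma'|\le Q,\quad \operatorname{Lip}\gamma'\le Q,\quad
|(\Phi^{0,-j}\gamma)'|\le Qe^{-j/Q}\ \ (0\le j\le N).
\]
Then, for every unit vector $e$:
\begin{itemize}
\item[(a)] for some $0\le j\le N$, the function $h_j$ has a zero;
\item[(b)] there are $\sigma$ and $0\le j,j'\le N$ with $h_j(\sigma)<-1/N$ and $h_{j'}(\sigma)>1/N$.
\end{itemize}
\end{corollary}

\begin{proof}
Otherwise the same item fails for pairs $(\gamma^{(N)},e^{(N)})$ along a sequence $N\to\infty$. By Arzel\`a--Ascoli, a subsequence converges in $C^1\times S^1$ to a pair $(\gamma,e)$. The limit passes through $x$ and obeys the backward bound for all $j$, so it is an unstable arc for $z$. It violates the corresponding item of Proposition \ref{prop:turn}.
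\end{proof}

For each $N$, the set of $z$ for which the corollary's assertion holds is measurable, by the measurable projection theorem.

\section{Fronts at Every Scale}\label{sec:front}

Assume (V) and (C). Constants below never depend on $R$, $\kappa$, $e$ or the time $n$.

\begin{definition}\label{def:front}
Fix $R\ge1$ and $\kappa\ge0$, and suppose that $\|g\|_{L^\infty}\le Q$. A \emph{$Q$-front} at time $n$ is a curve $\gamma:[-1/Q,1/Q]\to\R^2$ such that
\[
\gamma'=R^{-1}\nabla^\perp G_n(\gamma),\qquad Q^{-1}\le|\gamma'|\le Q,\qquad|\gamma''|\le Q,
\]
and such that, within distance $1/(QR)$ of $\gamma$,
\[
|\nabla^2G_n|\le QR^2,\qquad |G_n^\kappa-G_n|\le Q\sqrt\kappa\,R .
\]
Let $\Fc_n=\Fc_n(\omega)\subset\T^2$ be the set of midpoints $\gamma(0)$ of $Q$-fronts. It is empty if $\|g\|_{L^\infty}>Q$.
\end{definition}

For a unit vector $e$, let $\Cc_{n,j}$ be the set of $y\in\Fc_n$ for which the two numbers
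\[
e^\perp\cdot\nabla G_n(y),\qquad e^\perp\cdot\nabla G_{n+j}(\Phi^{n,n+j}y)
\]
have opposite signs and absolute values at least $R/Q$. We declare $\Cc_{n,j}$ empty unless $\|u(t)\|_{C^{m+10}}\le Q$ for almost every $t\in[n,n+j]$. The goal of this section is the following.

\begin{proposition}\label{prop:front}
There is $Q\ge2$ such that, for all $R\ge Q$, all $\kappa\ge0$ and all unit vectors $e$:
\begin{itemize}
\item[(a)] for every $\alpha\in(0,1]$,
\[
\sum_{0\le n\le Q\log R}\E\,\big|\{y\in\Fc_n:|e^\perp\cdot\nabla G_n(y)|\le\alpha R\}\big|\ \ge\ \alpha/Q;
\]
\item[(b)] if $u$ is as in Theorem \ref{thm:B}, then $\displaystyle\sum_{0\le n\le Q\log R}\ \sum_{1\le j\le Q}\E|\Cc_{n,j}|\ge1/Q$.
\end{itemize}
\end{proposition}

\subsection{Distortion estimates}

By Lemma \ref{lem:transv}, there is $\delta>0$ such that the invariant set $\Pc=\{\lambda>10\delta\}$ meets $\{\nabla^\perp G_0\notin E^s\}$ in positive measure. For $z\in\Pc$ and $j\in\Z$, let $U_j(z)$ be the norm of $D\Phi^{0,j}(x)$ restricted to $E^u(z)$. Then $U_{i+j}(z)=U_i(F^jz)U_j(z)$ and $\Lambda_j^{-1}\le U_{j+1}/U_j\le\Lambda_j$.

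Let $\Pc_K$ be the set of $z\in\Pc$ such that
\begin{align}
&\Lambda_j\le Ke^{\delta|j|},\qquad\|D\Phi^{j,i}(x_j)\|\le Ke^{\delta|j|}\,U_i/U_j &&\text{for all integers }j\le i,\label{eq:P1}\\
&U_j\ge K^{-1}e^{10\delta j},\qquad U_{-j}\le Ke^{-10\delta j}&&\text{for all }j\ge0.\label{eq:P2}
\end{align}
These sets increase to a subset of full measure in $\Pc$. Only the second bound in \eqref{eq:P1} needs comment. The function $H(z)=\sup_{l\ge0}\|D\Phi^{0,l}(x)\|/U_l(z)$ is finite almost everywhere, and $|\log H\circ F-\log H|\le2\log\Lambda_0$ is integrable. Hence $\log H(F^jz)=o(|j|)$, which gives that bound.

\begin{lemma}\label{lem:dist}
For each $K$ there are $\ell,C>0$ with the following property. Suppose that $z$ and $F^nz$ lie in $\Pc_K$. Let $X$ be the ball of radius $\ell/U_n$ about $x$, and let $X'$ be the $\ell/U_n$-neighborhood of $\Phi^{0,n}X$.
\begin{itemize}
\item[(a)] On $X$, $\|D\Phi^{0,j}\|\le CU_j$ for $0\le j\le n$, and $\|D^2\Phi^{0,n}\|\le CU_n^2$.
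\item[(b)] On $X'$, $\|D\Phi^{n,0}\|\le CU_n$ and $\|D^2\Phi^{n,0}\|\le CU_n^2$.
\item[(c)] Let $y_n\in X'$ and $y_j=\Phi^{j+1,j}y_{j+1}+\epsilon_j$ for $0\le j<n$. If $\Sigma:=\sum_{j<n}U_j|\epsilon_j|\le\ell$, then $|y_0-\Phi^{n,0}y_n|\le C\Sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $d_j=\min\{j,n-j\}$. For $0\le j\le i\le n$, the bounds \eqref{eq:P1} hold with $d_j$ in place of $|j|$. Moreover
\begin{equation}\label{eq:ends}
U_j^{-1}\le Ke^{-10\delta j},\qquad U_j/U_n\le Ke^{-10\delta(n-j)} .
\end{equation}

\emph{Perturbed products.} Let $A_l=D\Phi^{l,l+1}(x_l)$, and suppose that $\|\tilde A_l-A_l\|\le\eta\Lambda_le^{-5\delta(d_l-1)}$. Write $A^{j,i}=A_{i-1}\cdots A_j$, and define $\tilde A^{j,i}$ likewise. We claim that, for $\eta$ small in terms of $K$ and $\delta$,
\begin{equation}\label{eq:prod}
\|\tilde A^{j,i}\|\le2Ke^{\delta d_j}U_i/U_j .
\end{equation}
Indeed, $\tilde A^{j,i}=A^{j,i}+\sum_{j\le l<i}A^{l+1,i}(\tilde A_l-A_l)\tilde A^{j,l}$. By induction on $i$, its norm is at most
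\[
Ke^{\delta d_j}\frac{U_i}{U_j}\Big(1+2K\sum_le^{\delta d_{l+1}}\Lambda_l\|\tilde A_l-A_l\|\Big),
\]
and the sum is at most $C\eta\sum_le^{-2\delta d_l}\le C\eta$.

Call a point \emph{close} at time $j$ if it is within $\eta e^{-5\delta d_j}$ of $x_j$. The bound \eqref{eq:prod} applies when each $\tilde A_l$ is an average of $D\Phi^{l,l+1}$ over close points. It also applies to products $\tilde B_j\cdots\tilde B_{i-1}$, where $\tilde B_l$ is an average of $D\Phi^{l+1,l}$ over close points. To see this, note that the adjugate of $2\times2$ matrices is linear, preserves norms, reverses products, and sends $A_l^{-1}$ to $A_l$.

\emph{Orbits stay close.} Set $\ell=\eta/(6K^2)$. If $(y_j')$ is an orbit starting in $X$, then the mean value theorem, \eqref{eq:prod} and induction on $j$ give
\[
|y'_j-x_j|\le2K\ell\,U_j/U_n\le2K^2\ell e^{-10\delta(n-j)}.
\]
Let $(y_j)$ be as in (c). Choose such an orbit with $\epsilon_n:=y_n-y_n'$ of norm at most $\ell/U_n$. By downward induction on $j$, we have $y_j-y_j'=\sum_{i\ge j}\tilde B_j\cdots\tilde B_{i-1}\epsilon_i$ and
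\[
|y_j-y_j'|\le2Ke^{\delta d_j}U_j^{-1}\cdot2\ell\le4K^2\ell e^{-9\delta j}.
\]
So $y_j$ is close for every $j$. This includes the true backward orbit of $y_n$. Comparing $(y_j)$ with that orbit in the same way gives (c).

\emph{Derivatives.} The first-derivative bounds follow from \eqref{eq:prod}. By the chain rule,
\begin{align*}
\|D^2\Phi^{0,n}\|&\le\sum_{j<n}\|D\Phi^{j+1,n}\|\,\Lambda_j\,\|D\Phi^{0,j}\|^2\le CU_n^2\sum_je^{3\delta d_j}\,U_j/U_n,\\
\|D^2\Phi^{n,0}\|&\le\sum_{j<n}\|D\Phi^{j,0}\|\,\Lambda_j\,\|D\Phi^{n,j+1}\|^2\le CU_n^2\sum_je^{5\delta d_j}/U_j ,
\end{align*}
on $X$ and $X'$ respectively. Both sums are bounded, by \eqref{eq:ends}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:front}}

We use the Feynman--Kac formula $G^\kappa_t(y)=\tilde\E\,G^\kappa_{t'}(Y_{t'})$ for $t'\le t$. Here $Y$ runs backward from $Y_t=y$ with drift $u$ and noise $\sqrt{2\kappa}$ times a Brownian motion, and $\tilde\E$ averages over that motion. Gr\"onwall's inequality gives
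\begin{equation}\label{eq:FK}
Y_j=\Phi^{j+1,j}Y_{j+1}+\epsilon_j,\qquad\tilde\E|\epsilon_j|\le C\Lambda_j\sqrt\kappa .
\end{equation}
The same argument on $[s,0]$ shows that $\|G^\kappa_0-G_0\|_{L^\infty}\le C_\omega\sqrt\kappa$.

\paragraph{Step 1: Stopping at scale $R$.} If $\nabla^\perp G_0(x)\notin E^s(z)$, then $|D\Phi^{0,n}(x)\nabla^\perp G_0(x)|/U_n$ is positive and has a positive limit. So there are $K_0$ and a set $\Zc\subset\Pc_{K_0}$ of positive measure on which, for all $\kappa\ge0$ and $n\ge0$,
\[
\|g\|_{L^\infty}+\|G_0\|_{C^2}\le K_0,\quad\|G_0^\kappa-G_0\|_{L^\infty}\le K_0\sqrt\kappa,\quad|D\Phi^{0,n}(x)\nabla^\perp G_0(x)|\ge U_n/K_0 .
\]
For $z\in\Zc$ and $R\ge2$, let $n(z)$ be the least $n\ge0$ with $U_{n+1}(z)\ge R$. For $n=n(z)$ we have
\begin{equation}\label{eq:stop}
R/\Lambda_n\le U_n<R .
\end{equation}
By \eqref{eq:P2}, $n(z)\le C\log R$. By \eqref{eq:P1}, $n(z)\to\infty$ as $R\to\infty$, uniformly on $\Zc$.

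The stopped point is typical, uniformly in $R$. Precisely, there is $C_0$ such that for all measurable $\mathcal B\subset\Pc$ and all $R\ge2$,
\begin{equation}\label{eq:ladder}
\mf\{z\in\Zc:F^{n(z)}z\in\mathcal B\}\le C_0\int_{\mathcal B}(1+\log\Lambda_0)\dif\mf .
\end{equation}
By invariance of $\mf$, the left side is the integral over $w\in\mathcal B$ of the number of $n$ with $F^{-n}w\in\Zc$ and $n(F^{-n}w)=n$. Suppose that $n<n'$ are both counted. By \eqref{eq:P2} and \eqref{eq:stop},
\[
K_0^{-1}e^{10\delta(n'-n)}\le U_{n'-n}(F^{-n'}w)=\frac{U_{n'}(F^{-n'}w)}{U_n(F^{-n}w)}\le\Lambda_0(w).
\]
So $n'-n\le C(1+\log\Lambda_0(w))$, which proves \eqref{eq:ladder}.

Fix $K\ge K_0$ so large that the right side of \eqref{eq:ladder} is at most $\mf(\Zc)/4$ for $\mathcal B=\Pc\setminus\Pc_K$.

\paragraph{Step 2: One front.} Let $z\in\Zc$ and $n=n(z)$, and suppose that $F^nz\in\Pc_K$. Then $R/K\le U_n<R$. Let $\Theta_\sigma$ be the flow of the vector field $R^{-1}\nabla^\perp G_0$, which preserves area, and put
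\[
\gamma(\sigma)=\Phi^{0,n}\Theta_\sigma x .
\]
Since $\Phi^{0,n}$ preserves area, $\gamma'=R^{-1}\nabla^\perp G_n(\gamma)$. We claim that, for a large constant $Q_0$, the restriction of $\gamma$ to $[-1/Q_0,1/Q_0]$ is a $Q_0$-front and
\begin{equation}\label{eq:back}
|(\Phi^{n,n-j}\gamma)'|\le Q_0e^{-j/Q_0}\qquad(0\le j\le n).
\end{equation}

For $|\sigma|\le\ell/K_0$, the point $\Theta_\sigma x$ lies in the ball $X$ of Lemma \ref{lem:dist}. Part (a) of that lemma and \eqref{eq:ends} give \eqref{eq:back} and $|\gamma''|\le C$. Since $|\gamma'(0)|\ge K^{-2}$, the speed is bounded below on a fixed interval. Part (b) gives $|\nabla^2G_n|\le CR^2$ on $X'$.

Finally, for $y\in X'$ apply part (c) to the trajectory \eqref{eq:FK}. By \eqref{eq:P1} and \eqref{eq:ends} we have $\tilde\E\Sigma\le C\sqrt\kappa R$. Hence
\[
|G_n^\kappa(y)-G_n(y)|\le K_0\sqrt\kappa+C\,\tilde\E\Sigma+2K_0\,\tilde\P(\Sigma>\ell)\le C\sqrt\kappa R .
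\]
This proves the claim.

\paragraph{Step 3: Turning the front.} Apply Corollary \ref{cor:turn} with constant $2Q_0$. By \eqref{eq:ladder}, we can fix $N$ so that, for every $R$, the set
\[
\Zc_R=\{z\in\Zc: F^{n(z)}z\text{ lies in }\Pc_K\text{ and satisfies the corollary with this }N\}
\]
has measure at least $\frac58\mf(\Zc)$. For part (b), we also require that $\|u(t)\|_{C^{m+10}}$ be bounded by a large constant on $[n(z),n(z)+N]$. By \eqref{eq:ladder} again, this leaves $\mf(\Zc_R)\ge\frac12\mf(\Zc)$. Take $R$ large enough that $n(z)\ge N$.

Let $z\in\Zc_R$, and put $\gamma_j=\Phi^{n,n+j}\gamma$ for $0\le j\le N$. By \eqref{eq:P1} at $F^nz$, the maps $\Phi^{n,n+j}$ and their inverses have bounded first and second derivatives. So the chain rule shows that $\gamma_j$ obeys the bounds of Definition \ref{def:front} at time $n+j$ with a larger constant $Q_1$, on the whole interval $[-1/Q_0,1/Q_0]$.

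The bound on $G^\kappa_{n+j}-G_{n+j}$ follows from the Feynman--Kac formula between times $n$ and $n+j$. The random endpoint is at mean distance $O(\sqrt\kappa)$ from the deterministic one. It therefore leaves the $1/(Q_0R)$-neighborhood of $\gamma$ with probability $O(\sqrt\kappa R)$, and $|\nabla G_n|\le CR$ inside that neighborhood.

Consequently, for $Q$ large, $\gamma_j(\sigma)\in\Fc_{n+j}$ whenever $|\sigma|\le3/(4Q_0)$. The functions
\[
h_j=e\cdot\gamma_j'=-R^{-1}\,e^\perp\cdot\nabla G_{n+j}(\gamma_j)
\]
are $Q_1$-Lipschitz. By \eqref{eq:back}, Corollary \ref{cor:turn} applies at $F^nz$ to the part of $\gamma$ with $|\sigma|\le1/(2Q_0)$. We obtain two intervals inside $\{|\sigma|\le3/(4Q_0)\}$:
\begin{itemize}
\item[(a)] one of length at least $c\alpha$, on which $|h_j|\le\alpha$ for some $j\le N$;
\item[(b)] one of length at least $c$, on which $h_j<-1/(2N)$ and $h_{j'}>1/(2N)$ for some $j,j'\le N$.
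\end{itemize}

\paragraph{Step 4: From curves to area.} Let $\mathcal D_\omega$ be the set of $y$ such that, for some $n\le Q\log R$, the point $\Phi^{0,n}y$ lies in the $n$-th set appearing in part (a) of the proposition. The sum in (a) is at least $\E|\mathcal D_\omega|$, because $\Phi^{0,n}$ preserves area. Since $\Theta_\sigma$ also preserves area, Step 3 gives
\[
\frac2{Q_0}\,\E|\mathcal D_\omega|=\int\int_{-1/Q_0}^{1/Q_0}\mathbf 1_{\mathcal D_\omega}(\Theta_\sigma x)\dif\sigma\dif\mf\ \ge\ c\alpha\,\mf(\Zc_R)\ \ge\ \frac{c\alpha}2\,\mf(\Zc).
\]
This proves (a), after enlarging $Q$. On the second interval of Step 3, the point $\gamma_{\min(j,j')}(\sigma)$ lies in $\Cc_{n+\min(j,j'),\,|j-j'|}$. So the same computation proves (b). \qed

\section{Batchelor's Law}\label{sec:batch}

Fix $Q$ as in Proposition \ref{prop:front}.

\subsection{Fixed time; Theorem \ref{thm:A}}

\begin{lemma}[Detecting a front]\label{lem:detect}
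There are $B\ge2Q$ and a smooth function $p$ on $\R^2$, with $|p|\le B$, $p(-\eta)=\overline{p(\eta)}$ and support in $\{B^{-1}\le|\eta^1|\le B,\ |\eta^2|\le B\}$, with the following property. Let $v$ be a unit vector, $R^{-1/2}\le\alpha\le1/(2Q)$ and $\sqrt\kappa R\le1/B$. Let $P_{v,\alpha}$ be the Fourier multiplier with symbol
\[
k\mapsto p\Big(\frac{k\cdot v}R,\frac{k\cdot v^\perp}{\alpha R}\Big).
\]
Then $|P_{v,\alpha}G^\kappa_n(y)|\ge1/B$ at every $y\in\Fc_n$ with $|v^\perp\cdot\nabla G_n(y)|\le\alpha R$.
\end{lemma}

\begin{proof}
Let $y=\gamma(0)$ for a $Q$-front $\gamma$. Then $|v\cdot\gamma'(0)|\le\alpha$ and $|v^\perp\cdot\gamma'(0)|\ge1/(2Q)$. For a small $\varepsilon>0$ depending only on $Q$, put $b=\varepsilon/(\alpha R)\le\varepsilon$ and
\[
y_\zeta=y+\frac{\varepsilon\zeta^1}R\,v+b\zeta^2v^\perp,\qquad\zeta\in\R^2 .
\]
For $\zeta\in[-1,1]^2$ let $\sigma=b\zeta^2/(v^\perp\cdot\gamma'(0))$. Taylor's formula gives
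\[
|y_\zeta-\gamma(\sigma)|\le\varepsilon/R+C(\alpha b+b^2)\le C\varepsilon/R,
\]
where we used $\alpha\ge R^{-1/2}$. By Definition \ref{def:front}, it follows that $|\nabla G_n(y_\zeta)-\nabla G_n(y)|\le C\varepsilon R$. So for small $\varepsilon$, the function $v\cdot\nabla G_n(y_\zeta)$ has constant sign and absolute value at least $R/(4Q)$ on $[-1,1]^2$.

Let $\rho(\zeta)=\rho_0(\zeta^1)\rho_0(\zeta^2)$ be a smooth probability density supported in this square. Integration by parts gives
\[
\Big|\int G_n(y_\zeta)\,\partial_1\rho(\zeta)\dif\zeta\Big|\ge\frac\varepsilon{4Q}.
\]
Replacing $G_n$ by $G^\kappa_n$ changes the integral by at most $C\sqrt\kappa R$.

Since $\int\rho_0'=0$, the function $\partial_1\rho$ is an $L^1$ limit of real Schwartz functions $\phi$ whose Fourier transforms have compact support in $\{\eta^1\neq0\}$. Replacing $\partial_1\rho$ by $\phi$ changes the integral by at most $Q\|\phi-\partial_1\rho\|_{L^1}$, because $\|G^\kappa_n\|_{L^\infty}\le Q$. Fix $\phi$ so that this is at most $\varepsilon/(16Q)$. The resulting integral is $P_{v,\alpha}G_n^\kappa(y)$ with $p(\eta)=\hat\phi(-\varepsilon\eta)$, and the lemma follows for $B$ large.
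\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $A=B^2$ and $\alpha=h/(BR)$. The hypotheses of Lemma \ref{lem:detect} hold, and the symbol of $P_{e,\alpha}$ is supported in $T(R,e,h)$. By \eqref{eq:ito}, Plancherel's theorem and Proposition \ref{prop:front}(a),
\[
\sum_{k\in T(R,e,h)}M(k)\ \ge\ B^{-2}\sum_n\E\|P_{e,\alpha}G^\kappa_n\|_{L^2}^2\ \ge\ \frac{\alpha}{QB^4}=\frac1{QB^5}\,\frac hR .\qedhere
\]
\end{proof}

\subsection{Time averages; Theorem \ref{thm:B}}

For a symbol $a(x,\xi)$ on $\T^2\times\R^2$, define
\[
\Op(a)G(x)=\sum_ka(x,k/R)\,\hat G(k)\,e^{2\pi ik\cdot x}.
\]
The $(k,l)$ matrix entry of this operator is $\hat a(k-l,l/R)$, where the hat denotes the Fourier coefficient in $x$. The next lemma says that mass cannot cross a line in frequency space without being seen near that line. In this subsection $\|\cdot\|$ is the $L^2$ norm.

\begin{lemma}\label{lem:flux}
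For each $Q'\ge1$ there are $A,C$ with the following property. Suppose that $N\le Q'$ and $\|u(t)\|_{C^{m+10}}\le Q'$ on $[0,N]$. Let $a$ satisfy $\|a\|_{C^{m+9}}\le Q'$, and suppose that on its support
\[
|\xi|\le Q',\qquad e^\perp\cdot\xi\le-1/Q',\qquad e^\perp\cdot D\Phi^{0,N}(x)^{-\top}\xi\ge1/Q' .
\]
If $R\ge1$ and $\kappa R^2\le1$, then every solution $H_t$ of \eqref{eq:ad} with $S=0$ satisfies
\[
\|\Op(a)H_0\|^2\le CR\int_0^N\sum_{k\in\Ac_R}\frac{|\hat H_t(k)|^2}{\langle k\cdot e^\perp\rangle^m}\dif t+\frac CR\|H_0\|^2 .
\]
\end{lemma}

\begin{proof}
Define $a_t$ by $a_t(\Phi^{0,t}x,D\Phi^{0,t}(x)^{-\top}\xi)=a(x,\xi)$, so that
\begin{equation}\label{eq:symb}
\partial_ta_t+u\cdot\nabla_xa_t-(Du^\top\xi)\cdot\nabla_\xi a_t=0 .
\end{equation}
For $A$ large, $a_t$ is supported in $A^{-1}\le|\xi|\le A$ and bounded in $C^{m+9}$. In particular
\begin{equation}\label{eq:band}
|\hat a_t(q,\xi)|\le C\langle q\rangle^{-m-9}.
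\end{equation}
Put $w_t=\Op(a_t)H_t$, and note that $\|H_t\|\le\|H_0\|$.

\emph{The equation for $w$.} Writing $e_l=e^{2\pi il\cdot x}$, we compute
\[
[u\cdot\nabla,\Op(a_t)]e_l=(u\cdot\nabla_xa_t)(x,\tfrac lR)\,e_l-\sum_q2\pi i\,(\hat u(q)\cdot l)\Big(a_t(x,\tfrac{l+q}R)-a_t(x,\tfrac lR)\Big)e_{l+q}.
\]
Expand the difference to first order in $q/R$. The linear term gives $\Op(-(Du^\top\xi)\cdot\nabla_\xi a_t)e_l$. The remainder is $O(|q|^2/R^2)$ in $C^3_x$ and vanishes unless $|l|\le AR+|q|$. It therefore defines an operator with entries $O(R^{-1}\langle k-l\rangle^{-3})$, and hence with norm $O(R^{-1})$. Also $\kappa[\Delta,\Op(a_t)]$ has norm $O(\kappa R)=O(R^{-1})$. By \eqref{eq:symb},
\[
\partial_tw+u\cdot\nabla w-\kappa\Delta w=r,\qquad\|r\|\le CR^{-1}\|H_0\| .
\]
By \eqref{eq:band}, $\|w\|\le C\|H_0\|$, and the part of $w$ at frequencies above $2AR$ has $H^1$ norm at most $C\|H_0\|$. Hence $\kappa\|\nabla w\|^2\le C\|w\|^2+CR^{-2}\|H_0\|^2$. The energy identity now gives
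\begin{equation}\label{eq:survive}
\|w_0\|^2\le C\|w_N\|^2+CR^{-1}\|H_0\|^2 .
\end{equation}

\emph{The flux.} Let $\Pi$ be the projection onto the modes with $k\cdot e^\perp>0$. The support hypothesis and \eqref{eq:band} give
\begin{equation}\label{eq:sides}
\|\Pi w_0\|+\|(1-\Pi)w_N\|\le CR^{-1}\|H_0\| .
\end{equation}
Since $u\cdot\nabla$ is antisymmetric and diffusion has a favorable sign,
\[
\frac{\mathrm d}{\mathrm dt}\|\Pi w\|^2\le2\big|\langle u\cdot\nabla(1-\Pi)w,\Pi w\rangle\big|+CR^{-1}\|H_0\|^2 .
\]
The pairing couples modes $k$ and $k+q$ on opposite sides of $\R e$, so both lie within distance $|q|$ of that line. Incompressibility gives $|\hat u(q)\cdot k|\le|\hat u(q)|\,|k|^{1/2}|k+q|^{1/2}$. The pairing is therefore at most
\[
C\sum_q|\hat u(q)|\sum_{|k\cdot e^\perp|\le|q|}|k|\,|\hat w(k)|^2
\le C\sum_k\frac{|k|\,|\hat w(k)|^2}{\langle k\cdot e^\perp\rangle^m}
\le CR\sum_{l\in\Ac_R}\frac{|\hat H_t(l)|^2}{\langle l\cdot e^\perp\rangle^m}.
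\]
In the last step we used \eqref{eq:band}, Young's inequality, and the bound
\[
|k|\,\langle k\cdot e^\perp\rangle^{-m}\le CR\,\langle k-l\rangle^{m+1}\langle l\cdot e^\perp\rangle^{-m}\qquad(l\in\Ac_R).
\]
Integrate in time and combine with \eqref{eq:survive} and \eqref{eq:sides}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Fix a small $\alpha>0$, depending only on $Q$ and $B$, and a finite $\alpha/Q$-dense set $\mathcal V$ of unit vectors. Take $R$ large and $\sqrt\kappa R\le1/B$. For $v\in\mathcal V$ let
\[
p_v(\xi)=p(\xi\cdot v,\ \xi\cdot v^\perp/\alpha)\,\mathbf 1_{\xi\cdot v>0}.
\]
This function is smooth and compactly supported, in directions within angle $B^2\alpha$ of $v$. For real $G$ we have $P_{v,\alpha}G=2\operatorname{Re}\Op(p_v)G$.

Fix $\omega$, $n$ and $j\le Q$ with $\Cc_{n,j}\ne\emptyset$. Write $J(y)=D\Phi^{n,n+j}(y)^{-\top}$, which is bounded in $C^{m+9}$ in terms of $Q$. Let $\chi$ be smooth, equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac12,\infty)$. For those $v\in\mathcal V$ with $e^\perp\cdot v\le-1/(2Q^2)$, define
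\[
a_v(y,\xi)=\chi\big(Q^2\,e^\perp\cdot J(y)v\big)\,p_v(\xi).
\]
If $\alpha$ is small, each $a_v$ satisfies the hypotheses of Lemma \ref{lem:flux} on $[n,n+j]$, with a fixed constant $Q'$.

Let $y\in\Cc_{n,j}$. We have $\nabla G_{n+j}(\Phi^{n,n+j}y)=J(y)\nabla G_n(y)$ and $|\nabla G_n(y)|\le QR$. So one of the two unit vectors $\xi$ parallel to $\nabla G_n(y)$ satisfies
\[
e^\perp\cdot\xi\le-Q^{-2},\qquad e^\perp\cdot J(y)\xi\ge Q^{-2}.
\]
Choose $v\in\mathcal V$ within $\alpha/Q$ of $\xi$. For small $\alpha$, the symbol $a_v$ is defined and its cutoff equals $1$ at $y$. Also $|v^\perp\cdot\nabla G_n(y)|\le\alpha R$. Lemma \ref{lem:detect} then gives $|\Op(a_v)G_n^\kappa(y)|\ge1/(2B)$.

Integrating over $y$, applying Lemma \ref{lem:flux}, and using $\|G^\kappa_n\|\le Q$, we find
\[
|\Cc_{n,j}|\le4B^2\sum_v\|\Op(a_v)G^\kappa_n\|^2\le CR\int_n^{n+j}\sum_{k\in\Ac_R}\frac{|\hat G^\kappa_t(k)|^2}{\langle k\cdot e^\perp\rangle^m}\dif t+\frac CR .
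\]
Take expectations and sum over $n\le Q\log R$ and $j\le Q$. The time intervals have bounded overlap. Proposition \ref{prop:front}(b) and \eqref{eq:ito} yield
\[
\frac1Q\le CR\sum_{k\in\Ac_R}\frac{\overline M(k)}{\langle k\cdot e^\perp\rangle^m}+\frac{C\log R}R .
\]
The theorem follows on enlarging $A$.
\end{proof}

\subsection{Mixing flows and deterministic driving}

\begin{proof}[Proof of Corollary \ref{cor:C}]
Condition (C) holds by Lemma \ref{lem:mix}. As in \cite{BBPS4,CR}, for $R\ge2$,
\begin{equation}\label{eq:upper}
\sum_{|k|\le R}M(k)\le C\sum_{n\ge0}\min\{1,R^2e^{-\gamma_0n}\}\le C\log R,
\end{equation}
and the same bound holds for $\overline M$.

(a) We may assume that $|\Gamma|\le1$. Let $e$ be the midpoint of $\Gamma$ and $h=r|\Gamma|/(4A)$. Every $k\in T(r,e,h)$ has $k/|k|\in\Gamma\cup(-\Gamma)$, and $M$ is even. Theorem \ref{thm:A} applies when $16A^4|\Gamma|^{-2}\le r\le R/A$, and gives mass at least $c|\Gamma|$. The tubes with $r$ a power of $A^3$ are disjoint, and at least $c\log R$ such $r$ lie in this range.

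(b) Integrate Theorem \ref{thm:B}, at scale $r$, over the unit vectors $e'$ within angle $\theta=h/(2Ar)$ of $e$. For $k\in\Ac_r$, the integral of $\langle k\cdot e'^\perp\rangle^{-m}$ is at most $C/r$. If $|k\cdot e^\perp|>h$, it is also at most $C\theta|k\cdot e^\perp|^{-m}$. Hence
\[
c\,\frac hr\le\sum_{k\in T(r,e,h)}\overline M(k)+C\,\frac hr\,\mathcal E(r,e),\qquad
\mathcal E(r,e)=r\sum_{k\in\Ac_r,\ |k\cdot e^\perp|>h}\frac{\overline M(k)}{|k\cdot e^\perp|^m}.
\]
Integrate over $[h,R]\times S^1$ against $\frac{\mathrm dr}r\dif e$. By \eqref{eq:upper}, the integral of $\mathcal E$ is at most $Ch^{1-m}\log R$, and that of $\frac rh\sum_{T(r,e,h)}\overline M$ is at most $C\log R$. Markov's inequality gives both bounds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
Rescale time so that a cycle has length one. Each cycle consists of a vertical and a horizontal shear with profile $L\psi$, where $\psi\in C^3$ is nonconstant, and with independent uniform phases. We use one result of \cite{BC}, the annealed mixing estimate, which for large $L$ implies
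\begin{equation}\label{eq:BCmix}
\E\|\Sc^{0,t}G\|_{H^{-1}}^2\le Ce^{-\gamma_0t}\|G\|_{L^2}^2
\end{equation}
for every fixed mean-zero $G$.

The averaged operator $\bar\Sc=\E\Sc^{0,1}$ is the Fourier multiplier $\mu(k^1)\mu(k^2)$, where $\mu(j)=\int_0^1 e^{-2\pi ijL\psi}$. The distribution of $\psi$ has an absolutely continuous component, so $\sup_{j\ne0}|\mu(j)|<1$. Hence $\bar\varphi=(1-\bar\Sc)^{-1}f$ is smooth and nonzero. Put
\[
g_j=(\Sc^{j-1,j}-\bar\Sc)\bar\varphi=\Sc^{j-1,j}\bar\varphi-\bar\varphi+f .
\]
Just after an addition, the stationary scalar is $\varphi=\sum_{j\le0}\Sc^{j,0}f$. Telescoping and \eqref{eq:BCmix} give
\[
\varphi=\bar\varphi+\sum_{j\le0}\Sc^{j,0}g_j .
\]
Each $g_j$ is centered and depends only on the $j$-th cycle, so the terms of this sum are uncorrelated. Therefore
\[
\E|\hat\varphi(k)|^2=|\hat{\bar\varphi}(k)|^2+M(k),
\]
where $M$ is the spectrum in Setting \ref{set:kick} with $g=g_0\in C^2$. Just before the addition, the same formula holds with $\bar\varphi-f$ in place of $\bar\varphi$.

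Finally, $\E\|g_0\|_{L^2}^2=\|\bar\varphi\|_{L^2}^2-\|\bar\Sc\bar\varphi\|_{L^2}^2>0$, and $g_0$ is independent of the later cycles. So \eqref{eq:BCmix} gives (M) with $\kappa_0=0$, and Theorem \ref{thm:A} and Corollary \ref{cor:C}(a) apply.
\end{proof}

\end{document}
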